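\documentclass[reqno,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\Ns{\mathcal{N}}
\def\GG{\mathcal{G}}
\def\EE{\mathcal{E}}
\newcommand{\fl}{(-\Delta)^s}
\newcommand{\Ht}{\widetilde H^s}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Exterior control of non-local equations]{Exterior control for the Schr\"odinger and heat equations involving the fractional Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
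We study the Schr\"odinger equation for the fractional Laplacian $\fl$ on a smooth bounded domain $\Omega\subset\RR^N$, controlled through the Dirichlet datum on a set $\OO$ outside $\Omega$. For $s\in[1/2,1)$, finite energy controls produce solutions in $H^{1/2-s}(\Omega)$. We prove exact controllability in this space when $\OO$ accumulates, at every scale, on a part of $\partial\Omega$ satisfying the geometric control condition. Any time suffices if $s>1/2$, and the time is that of geometric optics if $s=1/2$. If $N\geq2$ and $\OO$ is at positive distance from $\Omega$, controllability fails with any finite loss of derivatives. In contrast, the fractional heat equation with $s>1/2$ is null controllable from every exterior open set, on every bounded open set and in every dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro_sec}

Fix a time $T>0$, a bounded open set $\Omega\subset\RR^N$, $N\geq1$, and a non-empty open set $\OO\subset\RR^N\setminus\overline\Omega$. This paper concerns the control system
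\begin{align}\label{schr}
\begin{cases}
iu_t+\fl u=0, & (x,t)\in\Omega\times(0,T),\\
u=g, & (x,t)\in\Omega^c\times(0,T),\\
u(x,0)=u_0(x), & x\in\Omega.
\end{cases}
\end{align}
Here $\fl$, $s\in(0,1)$, is the Fourier multiplier with symbol $|\xi|^{2s}$. The control $g$ belongs to $L^2(0,T;\Ht(\OO))$, where $\Ht(\OO)$ is the closure of $C_c^\infty(\OO)$ in $H^s(\RR^N)$.

Exterior control is the non-local counterpart of boundary control. Warma \cite{W} obtained exterior approximate controllability for fractional diffusion, and wave-type models were treated in \cite{LW}. Exterior null controllability of the fractional heat equation was proved on an interval, for $s>1/2$, in \cite{WZ,ABPWZ}; see also the survey \cite{BWZ1}. In several dimensions, Biccari, Warma and Zuazua \cite{BWZ2} control the heat equation by another mechanism, a singular trace on $\partial\Omega$, using the Pohozaev identity.

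For the fractional Schr\"odinger equation, Biccari \cite{B} studied interior controls acting near the set $\{x\in\partial\Omega: x\cdot\nu>0\}$, $\nu$ being the outward normal. Maci\`a \cite{M} treated manifolds without boundary. The controllability of \eqref{schr} is the first open problem listed in \cite{B}. We know of no exact or null controllability theorem from the exterior, for either equation, in dimension $N\geq2$.

Our main theorem is the analogue for \eqref{schr} of the boundary control theorems of Bardos, Lebeau and Rauch \cite{BLR} and Lebeau \cite{L}. It involves two geometric notions. Let $\partial\Omega$ be smooth and let $\Gamma\subset\partial\Omega$ be relatively open.

We call $\OO$ \emph{thick along} $\Gamma$ if for every compact $K\subset\Gamma$ there is $c>0$ such that $\OO\cap B(z,r)$ contains a ball of radius $cr$ whenever $z\in K$ and $0<r<c$. An exterior collar of $\Gamma$ is thick. So are suitable unions of disjoint balls, none of which touches $\Omega$.

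A \emph{ray} is a Lipschitz curve $x(t)$ in $\overline\Omega$ such that
\begin{align}\label{ray}
|\dot x|=1\ \text{ a.e.},\qquad \ddot x=-\nu(x)\,\mathfrak m\ \text{ in the sense of distributions},
\end{align}
where $\mathfrak m\geq0$ is a Radon measure carried by $\{t:x(t)\in\partial\Omega\}$. This describes billiard motion, gliding included. The ray is \emph{deflected on} $\Gamma$ if $\mathfrak m(\{t:x(t)\in\Gamma\})>0$. We denote by $L(\Gamma)$ the supremum of the lengths of the rays which are not deflected on $\Gamma$. The geometric control condition is $L(\Gamma)<\infty$.

\begin{theorem}\label{main_thm}
Let $\Omega$ have $C^\infty$ boundary and let $s\in[1/2,1)$. For all $u_0\in H^{1/2-s}(\Omega)$ and $g\in L^2(0,T;\Ht(\OO))$, the solution of \eqref{schr} belongs to $C([0,T];H^{1/2-s}(\Omega))$. Assume moreover that $\OO$ is thick along $\Gamma$ and that $L(\Gamma)<\infty$.
\begin{enumerate}
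\item[(i)] Let $s>1/2$ and $T>0$. Then for all $u_0,u_1\in H^{1/2-s}(\Omega)$ there is a control $g$ for which $u(T)=u_1$, and
\[
\|g\|_{L^2(0,T;\Ht(\OO))}\leq C\big(\|u_0\|_{H^{1/2-s}(\Omega)}+\|u_1\|_{H^{1/2-s}(\Omega)}\big).
\]
\item[(ii)] Let $s=1/2$. Then the same conclusion holds for every $T>L(\Gamma)$.
\end{enumerate}
Conversely, for $s=1/2$ and any $\OO$, exact controllability in time $T$ fails if some ray of length greater than $T$ avoids $\overline\OO$ and meets $\partial\Omega$ only in finitely many transversal reflections.
\end{theorem}

Thus the reachable space is exactly $H^{1/2-s}(\Omega)$, and in particular every datum in $L^2(\Omega)$ can be driven to rest.

The set $\Gamma=\{x\cdot\nu>0\}$ of \cite{B} is admissible. Indeed, $\frac{d}{dt}(x\cdot\dot x)\geq1$ along a ray which is not deflected on it, so that $L(\Gamma)\leq2\max_{\overline\Omega}|x|$. For $s=1/2$, the theorem shows that the minimal time is $4$ if $\Omega=(-1,1)$ and $\OO=(1,2)$. It is the diameter of $\Omega$ if $\Omega$ is convex and $\OO$ is a full collar.

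Our second theorem deals with arbitrary control sets, for which the two equations behave in opposite ways. Let $(\lambda_j,\phi_j)$ be the Dirichlet eigenpairs of $\fl$ on $\Omega$.

\begin{theorem}\label{far_thm}
Let $\Omega$ be any bounded open set, $\OO\subset\RR^N\setminus\overline\Omega$ any non-empty open set, and $s\in(0,1)$.
\begin{enumerate}
\item[(i)] Assume $\dist(\OO,\Omega)>0$ and $N>2s$. For all $T,k>0$ there is a datum $u_0$ with $\sum_j\lambda_j^k|\la u_0,\phi_j\ra|^2<\infty$ which cannot be driven to zero by \eqref{schr}.
\item[(ii)] There is $C>0$ such that, for all $\lambda>0$ and all $v\in\operatorname{span}\{\phi_j:\lambda_j\leq\lambda\}$,
\begin{align}\label{spectral}
\|v\|_{L^2(\Omega)}\leq Ce^{C\lambda^{1/(2s)}}\|\fl v\|_{H^{-s}(\OO)}.
\end{align}
\item[(iii)] Let $s>1/2$, $T>0$ and $u_0\in L^2(\Omega)$. There is $g\in L^2(0,T;\Ht(\OO))$, of norm at most $Ce^{CT^{-1/(2s-1)}}\|u_0\|_{L^2(\Omega)}$, such that the solution of
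\[
u_t+\fl u=0\ \text{ in }\Omega\times(0,T),\qquad u=g\ \text{ in }\Omega^c\times(0,T),\qquad u(0)=u_0
\]
satisfies $u(T)=0$ in $\Omega$.
\end{enumerate}
\end{theorem}

By duality, Theorem \ref{main_thm} reduces to the two-sided estimate
\begin{align}\label{obs}
c\,\|v_0\|^2_{H^{s-1/2}(\Omega)}\leq\int_0^T\|\fl v(t)\|^2_{H^{-s}(\OO)}\,dt\leq C\|v_0\|^2_{H^{s-1/2}(\Omega)}
\end{align}
for the solution $v$ of \eqref{schr} with $g=0$ and initial datum $v_0$. Its proof has three ingredients.
\begin{itemize}
\item We split a pseudo-differential operator as $B_1+B_2^*$, where $B_1$ and $B_2$ preserve the functions supported in $\Omega$. This is an additive version, on a curved boundary, of the Wiener--Hopf method, whose multiplicative form underlies the elliptic theory \cite{G}. It takes the place of the Pohozaev identity and gives the upper bound in \eqref{obs}.
\item The same splitting identifies the momentum which the waves lose at the boundary with a positive quadratic form in the exterior values of $\fl v$. We then argue with semiclassical measures, as was done for the Laplacian in \cite{GL,BG,BDL}. The reflection of singularities for $\fl$ was studied by Ivrii \cite{I}, with a view to spectral asymptotics.
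\item The anti-locality of $\fl$, which goes back to Riesz \cite{R} (see also \cite{GSU}), is applied at the scale of the wavelength. It converts the observation on $\OO$ into information on $\Gamma$, and it is the reason why thickness suffices.
\end{itemize}
Quantitative forms of anti-locality were obtained in \cite{RS} and, by a moment method among others, in \cite{GR}. Our proof of \eqref{spectral} also uses moments. What matters for control is that its exponent is linear in the frequency $\lambda^{1/(2s)}$.

Section \ref{fl_sec} contains the functional setting and the anti-locality lemmas. Section \ref{hidden_sec} proves the basic estimates and Section \ref{prop_sec} the propagation result. Theorems \ref{main_thm} and \ref{far_thm} are proved in Sections \ref{obs_sec} and \ref{far_sec}. Section \ref{open_sec} lists some remaining questions.

\section{Fractional Laplace operator: functional setting and anti-locality}\label{fl_sec}

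\subsection{Well-posedness and duality}

Functions on $\Omega$ are extended by zero. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the product of $L^2(\RR^N)$, the latter being linear in the first argument. We set $\la y\ra=(1+|y|^2)^{1/2}$, and $H^{-s}(U)$ is the dual of $\Ht(U)$.

Let $A$ be the self-adjoint operator in $L^2(\Omega)$ defined by the form $\|(-\Delta)^{s/2}u\|^2$ on $\Ht(\Omega)$. Its eigenvalues are positive. By \cite{BlG} and domain monotonicity,
\begin{align}\label{weyl}
c\lambda^{N/(2s)}\leq\#\{j:\lambda_j\leq\lambda\}\leq C\lambda^{N/(2s)}\qquad\text{for large }\lambda.
\end{align}
For $\sigma\in\RR$, let $\HH^\sigma$ be the Hilbert space with norm $\|A^{\sigma/(2s)}u\|$. If $\partial\Omega$ is smooth, $\Ht(\Omega)$ consists of all the $H^s(\RR^N)$ functions vanishing outside $\Omega$. In that case $\HH^\sigma=H^\sigma(\Omega)$ for $|\sigma|<1/2$, $|\sigma|\le s$, by interpolation and duality.

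The observation operator is $\Ns v:=(\fl v)|_\OO$, which is bounded from $\HH^s$ to $H^{-s}(\OO)$. For $x\notin\supp v$ we have
\begin{align}\label{kernel}
\fl v(x)=-c_{N,s}\int v(y)|x-y|^{-\alpha}\,dy,\qquad\alpha:=N+2s,\quad c_{N,s}>0.
\end{align}
The restriction of $u$ to $\Omega$ in \eqref{schr} satisfies $iu_t+Au=-\Ns^*g$. We define it by Duhamel's formula, a priori in $C([0,T];\HH^{-s})$.

We use the standard duality theory \cite[Chapters 4 and 11]{TW}, with $v(t)=e^{itA}v_0$. The upper bound in \eqref{obs} is equivalent to the continuity statement in Theorem \ref{main_thm}. The lower bound is then equivalent to exact controllability, with the stated bound on $g$. It is enough to prove \eqref{obs} for finite sums of eigenfunctions.

\subsection{Anti-locality}

The next lemma is Riesz's argument with explicit constants.

\begin{lemma}\label{riesz_lem}
For every homogeneous polynomial $Y$ of degree $k$ there is a homogeneous polynomial $\widetilde Y$ of degree $k$ such that
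\begin{align}\label{moments}
\widetilde Y(\partial_x)|x-y|^{-\alpha}\Big|_{x=0}=|y|^{-\alpha}\,Y\Big(\frac y{|y|^2}\Big),\qquad\|\widetilde Y\|_{L^2(\mathbb S^{N-1})}\leq\frac{2^k}{k!}\|Y\|_{L^2(\mathbb S^{N-1})}.
\end{align}
In particular, let $U$ vanish near $0$, with $\la y\ra^{-\alpha-1}U\in L^1(\RR^N)$. If $\int U(y)\,\partial_x^\beta|x-y|^{-\alpha}|_{x=0}\,dy=0$ for all $|\beta|\geq1$, then $U=0$.
\end{lemma}

\begin{proof}
Write $(a)_j=a(a+1)\cdots(a+j-1)$. We have $\Delta^j|x|^{-\alpha}=4^j(\alpha/2)_j(s+1)_j|x|^{-\alpha-2j}$. If $H$ is a harmonic homogeneous polynomial of degree $l$, then $H(\partial)f(|x|^2)=2^lH(x)f^{(l)}(|x|^2)$. Hence, with $z=y/|y|^2$ and $k=l+2j$,
\[
\Delta_x^jH(\partial_x)|x-y|^{-\alpha}\Big|_{x=0}=2^k(\alpha/2)_{j+l}(s+1)_j\,|y|^{-\alpha}|z|^{2j}H(z).
\]
Since $\alpha/2\geq1/2$, the constant is at least $(j+l)!\,j!\geq2^{-k}k!$. The decomposition $Y=\sum_j|z|^{2j}H_{k-2j}$ is orthogonal on the sphere, and \eqref{moments} follows.

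For the last assertion, push the finite measure $|y|^{-\alpha-2}U\,dy$ forward by $y\mapsto z$. The resulting measure has compact support, and all its moments vanish by \eqref{moments}. It is therefore zero.
\end{proof}

We introduce the energy density at scale $h$,
\[
e_h(u)(x):=|u(x)|^2+\int_{|y|<1}\frac{|u(x+hy)-u(x)|^2}{|y|^{N+2s}}\,dy.
\]

\begin{lemma}\label{compact_lem}
Let $s\in[1/2,1)$ and $R,\eta>0$. There is $C$ such that every $U\in H^s(\RR^N)$ vanishing in $B(0,1)$ satisfies
\[
\int_{|y|<R}|U|^2\,dy\leq\eta\int\la y\ra^{-N-3}e_1(U)\,dy+C\|\fl U\|^2_{H^{-s}(B(0,1/2))}.
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence $U_j$ for which the left-hand side equals $1$, the weighted energy is bounded, and the last norm tends to $0$. A subsequence converges to some $U\neq0$, strongly in $L^2_{loc}$ and weakly in $L^2(\la y\ra^{-N-3}dy)$.

For $|\beta|\geq1$ and $|x|<1/2$, the functions $\partial_x^\beta|x-\cdot|^{-\alpha}$ are bounded in $L^2(\{|y|>1\},\la y\ra^{N+3}dy)$. We may therefore pass to the limit in the derivatives of \eqref{kernel}. This gives $\int U(y)\,\partial_x^\beta|x-y|^{-\alpha}dy=0$ in $B(0,1/2)$. By Lemma \ref{riesz_lem} we get $U=0$, a contradiction.
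\end{proof}

\section{Hidden regularity}\label{hidden_sec}

In Sections \ref{hidden_sec}--\ref{obs_sec}, $\partial\Omega$ is smooth and $s\in[1/2,1)$. The parameter $h>0$ is small, and constants do not depend on it.

Fix a small $r_0>0$. Let $d\in C^\infty(\RR^N)$ be a non-decreasing, $1$-Lipschitz function of the signed distance to $\partial\Omega$ (positive in $\Omega$). We take it equal to this distance up to $\pm3r_0$, and constant beyond $\pm4r_0$. Put $n:=\nabla d$, so that $n=-\nu$ on $\partial\Omega$. With $D=-i\partial$, we set
\[
p(\xi):=\frac{|\xi|^{2s}-1}{2s},\qquad P:=p(hD),\qquad\Pi:=\mathbf 1_{\{|hD|\leq1/2\}},\qquad\|u\|_\sigma:=\|\la hD\ra^\sigma u\|,
\]
and we call $H^\sigma_h$ the space with the last norm. Note that $\nabla p(\xi)=\xi$ on the unit sphere. If $\psi\in C_c^\infty(\RR^N)$ equals $1$ near this sphere, then
\begin{align}\label{offshell}
\|\Pi u\|+\|(1-\psi(hD))u\|_s\leq C\|Pu\|_{-s}.
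\end{align}
We use the standard semiclassical calculus \cite{Z} for
\[
\Op(a)u(x)=h^{-N}\int\check a\Big(x,\frac{x-x'}h\Big)u(x')\,dx',\qquad\check a(x,y)=(2\pi)^{-N}\int e^{iy\cdot\xi}a(x,\xi)\,d\xi.
\]

\subsection{Commutators and a triangular decomposition}

Let $B=B_h$ be a bounded family of operators on $L^2(\RR^N)$. We use the following terms.
\begin{itemize}
\item $B$ is \emph{regular} if the commutators $[hD_j,B]$ and $[hD_j,B^*]$ are $O(h)$ from $H^1_h$ to $L^2$. Then $B$ and $B^*$ are uniformly bounded on $H_h^\sigma$ for $|\sigma|\leq1$.
\item $B$ is \emph{inward} if it maps $L^2(\Omega)$ into itself. A regular inward family preserves $\Ht(\Omega)$.
\item $B$ \emph{has symbol} $b$ if, for each $\psi\in C_c^\infty(\RR^N)$, we have $B\psi(hD)=\Op(b\psi+hr_h)$. Here $b\psi$ and $r_h$ are uniformly bounded with all derivatives, and supported in a fixed bounded set of $\xi$.
\end{itemize}
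If $B$ has symbol $b$ and $\psi\in C_c^\infty(\RR^N\setminus\{0\})$, the calculus gives
\begin{align}\label{calculus}
\frac ih[P,B]\psi(hD)=\Op(\psi\,\nabla p\cdot\nabla_xb)+O(h)\qquad\text{from }L^2\text{ to }H_h^{-s}.
\end{align}
The singularity of $p$ at the origin plays no role here. Indeed, up to $O(h^\infty)$, the range of $B\psi(hD)$ is localized in frequency near $\supp\psi$.

The remaining frequencies are handled by Balakrishnan's formula, which was used for virial commutators in \cite{BHL}.

\begin{lemma}\label{comm_lem}
If $B$ is regular, then
\[
|\la[P,B]u,v\ra|\leq Ch\|u\|_s\|v\|_s+Ch^{3/4}\|\Pi u\|\,\|\Pi v\|.
\]
\end{lemma}

\begin{proof}
Let $R_m=(m+|hD|^2)^{-1}$. Since $|hD|^{2s}=c_s\int_0^\infty m^{s-1}(1-mR_m)\,dm$, we have to estimate $\int_0^\infty m^sI_m\,dm$, where $I_m=|\la[R_m,B]u,v\ra|$. From $[R_m,B]=-R_m[|hD|^2,B]R_m$ and the regularity of $B$,
\[
I_m\leq Ch\big(\|R_mu\|_1\|hDR_mv\|+\|hDR_mu\|\,\|R_mv\|_1\big).
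\]
By Plancherel's theorem, $\int_1^\infty m^s\|R_mu\|_1^2\,dm\leq C\|u\|_s^2$. This settles the range $m\geq1$.

For $m\leq1$, split $u$ and $v$ by means of $\Pi$. If $\Pi u=0$ or $\Pi v=0$, then $I_m\leq Chm^{-1}\|u\|\|v\|$. If $u=\Pi u$ and $v=\Pi v$, we use in addition that $\|[R_m,B]\|\leq Cm^{-1}$, and obtain
\[
I_m\leq C\min(hm^{-3/2},m^{-1})\|u\|\|v\|\leq Ch^{3/4}m^{-11/8}\|u\|\|v\|.
\]
Both bounds are integrable on $(0,1)$ against $m^s\,dm$.
\end{proof}

\begin{lemma}\label{split_lem}
Let $a(x,\xi)$ be real and smooth, with all its $x$-derivatives bounded in the Schwartz class in $\xi$. Then $\Op(a)=B_1+B_2^*$, where $B_1$ and $B_2$ are regular and inward. Moreover, $B_2$ has a symbol $a_+$. If $a$ is supported in $\{|d|<r_0\}$, then
\begin{align}\label{aplus}
a_+(x,\xi)=\int_{y\cdot n(x)>0}\check a(x,y)e^{-iy\cdot\xi}\,dy.
\end{align}
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(\{|d|<2r_0\})$ equal to $1$ on $\{|d|\leq r_0\}$. Take a smooth real function $\beta$ with $\beta(r)+\beta(-r)=1$ and $\beta(r)=0$ for $r\leq-r_0$. Define
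\[
\Theta(x,x'):=\zeta(x)\zeta(x')\mathbf 1_{\{d(x)>d(x')\}}+\big(1-\zeta(x)\zeta(x')\big)\beta\big(d(x)-d(x')\big).
\]
Then $\Theta(x,x')+\Theta(x',x)=1$ a.e., and $\Theta(x,x')=0$ if $x\notin\Omega$ and $x'\in\Omega$. Let $K$ be the kernel of $\Op(a)$, and let $B_1$ and $B_2$ have the kernels
\[
K(x,x')\Theta(x,x')\qquad\text{and}\qquad\overline{K(x',x)}\,\Theta(x,x').
\]
These operators are inward, they are bounded by Schur's test, and $\Op(a)=B_1+B_2^*$.

The kernel of $[\partial_j,B_1]$ is $(\partial_{x_j}+\partial_{x_j'})(K\Theta)$. All its terms are $O(h^{-N}\la(x-x')/h\ra^{-N-1})$, except for the measure
\[
K(x,x')\zeta(x)\zeta(x')\big(\partial_jd(x)-\partial_jd(x')\big)\,\delta_0\big(d(x)-d(x')\big).
\]
For fixed $x$, this measure lives on a level hypersurface of $d$. Its mass is bounded by the integral of $Ch^{-N}\la(x-x')/h\ra^{-N-2}|x-x'|$ over that hypersurface, which is $O(1)$. The same is true for fixed $x'$. By Schur's test, $[\partial_j,B_1]$ is uniformly bounded on $L^2$, and so is its adjoint. The argument applies equally to $B_2$, so both families are regular.

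Finally, $B_2=\Op(b_h)$ with
\[
b_h(x,\xi)=\int\check a(x-hy,y)\,\Theta(x,x-hy)\,e^{-iy\cdot\xi}\,dy.
\]
The only non-smooth factor is $\mathbf 1_{\{\ell>0\}}$, where $\ell(h,x,y)=\int_0^1y\cdot n(x-thy)\,dt$. The derivatives of $\ell$ grow polynomially in $y$, and $|\nabla_y\ell|=|n(x-hy)|=1$ on the support of $\zeta(x-hy)$. There, for any first-order derivative $\partial$ in $(h,x)$,
\[
\partial\mathbf 1_{\{\ell>0\}}=(\partial\ell)\,\nabla_y\ell\cdot\nabla_y\mathbf 1_{\{\ell>0\}}.
\]
Repeated integration by parts in $y$ shows that $b_h$ is smooth in $(h,x,\xi)$ up to $h=0$, with bounded derivatives for bounded $\xi$. Hence $B_2$ has the symbol $a_+=b_0$, and \eqref{aplus} follows.
\end{proof}

\subsection{Estimates near the boundary}

The following proposition is the key estimate. It says that the source which a wave of unit mass creates outside $\Omega$ has size $h^{1/2}$.

\begin{proposition}\label{hidden_prop}
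Let $w\in C_c^1(\RR;\Ht(\Omega))$ satisfy $(hD_t+P)w=hr$ in $\Omega$, with $r\in L^2(\RR;H^{-s}(\RR^N))$. Then
\[
\int\|Pw\|_{-s}^2\,dt\leq Ch\,E(w),\qquad E(w):=\int\Big(\|w\|_s^2+\|r\|_{-s}^2+h^{-1}\|hD_tw\|^2\Big)dt.
\]
\end{proposition}

\begin{proof}
Let $a(\xi)=1-e^{1-|\xi|^2}$. The quotient $a/p$ is comparable with $\la\xi\ra^{-2s}$. Therefore
\[
\la Pw,a(hD)w\ra\geq c\|Pw\|_{-s}^2,\qquad\|a(hD)w\|\leq C\|Pw\|_{-s}.
\]
Apply Lemma \ref{split_lem} to $a-1$ and add the identity to $B_1$. This gives $a(hD)=B_1+B_2^*$, with $B_1$ and $B_2$ regular and inward.

Since $B_1w$ and $B_2w$ take values in $\Ht(\Omega)$, they are test functions for the equation. Integrating by parts in time, we find
\[
\int\la(hD_t+P)w,a(hD)w\ra\,dt=\int\Big(h\la r,B_1w\ra+h\la B_2w,r\ra-\la[P,B_2]w,w\ra\Big)dt.
\]
Lemma \ref{comm_lem} and \eqref{offshell} now yield
\[
c\int\|Pw\|_{-s}^2\,dt\leq ChE(w)+Ch^{3/4}\int\|Pw\|_{-s}^2\,dt+C\int\|hD_tw\|\,\|Pw\|_{-s}\,dt.
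\]
For small $h$, the result follows from Young's inequality.
\end{proof}

In turn, $Pw$ controls both the energy in the boundary layer and the observation.

\begin{proposition}\label{layer_prop}
For every $u\in\Ht(\Omega)$,
\[
\int\la d/h\ra^{-4}e_h(u)\,dx+h^{2s}\|\Ns u\|^2_{H^{-s}(\OO)}\leq C\big(\|Pu\|_{-s}^2+h\|u\|^2\big).
\]
\end{proposition}

\begin{proof}
Set $S^2=\|Pu\|_{-s}^2+h\|u\|^2$. Choose a radial $k\in C_c^\infty(B(0,1))$ with $\widehat k(0)=0$ and $\widehat k=1$ on the unit sphere. A multiple of the Laplacian of a non-negative radial bump will do. The function $z=\widehat k(hD)u$ is smooth and compactly supported in $\{d\geq-h\}$. Comparing symbols, we get
\begin{align}\label{z_est}
\|u-z\|_s+\|(h^2\Delta+1)z\|\leq C\|Pu\|_{-s},\qquad\|z\|_1\leq C\|u\|.
\end{align}

\smallskip
\noindent\textit{Step 1: the layer.} Let $\rho=2+d/h$, so that $\rho\geq1$ on $\supp z$. Put
\[
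X=\|\rho^{-1}hn\cdot\nabla z\|,\qquad Y=\|\rho^{-2}z\|,\qquad\Phi=-h\log\rho.
\]
We use the classical multiplier identity
\[
-\Re\int(h^2\Delta+1)z\,\big(2\nabla\Phi\cdot\nabla\overline z+\overline z\Delta\Phi\big)dx=h^2\int\Big(2\nabla^2\Phi(\nabla z,\nabla\overline z)-\frac12|z|^2\Delta^2\Phi\Big)dx.
\]
On $\supp z$ we have $\rho\geq c/h$ wherever $|n|\neq1$. Hence
\[
\nabla\Phi=-\frac n\rho,\qquad\nabla^2\Phi=\frac{n\otimes n}{h\rho^2}+O(1),\qquad\Delta^2\Phi=\frac6{h^3\rho^4}+O(h^{-2}).
\]
Multiplying the identity by $h$ and using \eqref{z_est}, we obtain
\[
2X^2-3Y^2\leq CS(X+Y)+CS^2.
\]
On the other hand, $\int\operatorname{div}(hn\rho^{-3}|z|^2)\,dx=0$ gives $3Y^2\leq2XY+CS^2$, whence $2Y^2\leq X^2+CS^2$. The two inequalities together imply $X+Y\leq CS$. By \eqref{z_est}, it follows that $\|\la d/h\ra^{-2}u\|\leq CS$.

We also have
\[
e_h(z)(x)\leq Ch^{-N}\int_{B(x,2h)}|u|^2,\qquad\int e_h(u-z)\,dx\leq C\|u-z\|_s^2.
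\]
Since the weight varies by a bounded factor at scale $h$, this proves the first half of the statement.

\smallskip
\noindent\textit{Step 2: the observation.} For $g\in C_c^\infty(\OO)$, write
\[
h^{2s}\la\fl u,g\ra=\big\la\big(|hD|^{2s}-\widehat k(hD)\big)u,g\big\ra+\la z,g\ra.
\]
By the choice of $k$, we have $\big||\xi|^{2s}-\widehat k(\xi)\big|\leq C|\xi|^s|p(\xi)|\la\xi\ra^{-s}$. So the first term is at most $CSh^s\|g\|_{H^s}$.

The second term is at most $CY\|g\|_{L^2(\{|d|\leq h\})}$. If $|d(x)|\leq h$, then $g$ vanishes on $B(x,3h)\cap\Omega$, a set of measure at least $ch^N$. The Gagliardo semi-norm thus gives $\|g\|_{L^2(\{|d|\leq h\})}\leq Ch^s\|g\|_{H^s}$. This completes the proof.
\end{proof}

\section{Propagation along rays}\label{prop_sec}

Consider the spectral window
\[
\EE_h:=\operatorname{span}\{\phi_j:|h^{2s}\lambda_j-1|\leq h^{2/3}\}.
\]
For $w_0\in\EE_h$ with $\|w_0\|=1$, set
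\begin{align}\label{w_def}
w(t):=\exp\Big(-it\,\frac{h^{2s}A-1}{2sh}\Big)w_0,\qquad G:=(hD_t+P)w.
\end{align}
Then $G=0$ in $\Omega$, $\|w\|_s\leq C$ and $\|hD_tw\|\leq h^{2/3}$. Apply Proposition \ref{hidden_prop} to a time cut-off of $w$, and then Proposition \ref{layer_prop}. For every bounded interval $I$ we obtain
\begin{align}\label{apriori}
\int_I\Big(\|Pw\|_{-s}^2+\|G\|_{-s}^2+\int\la d/h\ra^{-4}e_h(w)\,dx+h^{2s}\|\Ns w\|^2_{H^{-s}(\OO)}\Big)dt\leq C_Ih.
\end{align}

Now take a sequence of such solutions with $h\to0$. Along a subsequence there is a Radon measure $\mu\geq0$ such that
\[
\int\la\Op(a(t))w,w\ra\,dt\longrightarrow\int a\,d\mu,\qquad a\in C_c^\infty(\RR\times\RR^{2N}).
\]
By \eqref{offshell} and \eqref{apriori}, $\mu$ is carried by $\RR\times\overline\Omega\times\mathbb S^{N-1}$, and its marginal in $t$ is Lebesgue measure. We write
\[
\Lambda(a):=\int(\partial_ta+\xi\cdot\nabla_xa)\,d\mu.
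\]

\begin{lemma}\label{flux_lem}
Let $B$ be regular and inward, with symbol $b$, and let $\chi\in C_c^\infty(\RR)$. Then
\[
\frac1{ih}\int\chi(t)\la BG,w\ra\,dt\longrightarrow\Lambda(\chi b).
\]
\end{lemma}

\begin{proof}
Since $\la Bw,G\ra=0$, we have $\la BG,w\ra=hD_t\la Bw,w\ra-\la[P,B]w,w\ra$. The left-hand side of the statement therefore equals
\[
\int\Big(\chi'\la Bw,w\ra+\chi\Big\la\frac ih[P,B]w,w\Big\ra\Big)dt.
\]
Let $\psi\in C_c^\infty(\RR^N\setminus\{0\})$ equal $1$ near the unit sphere. By Lemma \ref{comm_lem}, \eqref{offshell} and \eqref{apriori}, replacing $w$ by $\psi(hD)w$ changes this expression by $o(1)$. We conclude by \eqref{calculus}.
\end{proof}

Where $|d|<r_0$, write $\xi_n=\xi\cdot n(x)$ and $\xi'=\xi-\xi_nn(x)$. Fix an even function $\gamma\in C_c^\infty(\RR\setminus\{0\})$ with $\gamma\geq0$ and $\int\gamma=2\pi$. To a real function $b\in C_c^\infty(\{|d|<r_0\}\times\RR^N)$ we associate the compactly supported symbol
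\[
a_b(x,\xi):=(|\xi|^2-1)\,b(x,\xi')\,\gamma(\xi_n).
\]

\begin{proposition}\label{transport_prop}
There is a Radon measure $\mathfrak n\geq0$ on $\{(t,x,\eta):x\in\partial\Omega,\ \eta\cdot n(x)=0,\ |\eta|\leq1\}$ such that
\begin{align}\label{n_formula}
\int\chi(t)b(x,\eta)\,d\mathfrak n=\lim_{h\to0}\frac1h\int\chi(t)\la G,\Op(a_b)w\ra\,dt.
\end{align}
There is also a Radon measure $M\geq0$ on $\RR\times\partial\Omega\times\{|\xi|\leq1\}$, with the same marginal in $(t,x)$ as $\mathfrak n$, such that
\begin{align}\label{transport}
\int(\partial_ta+\xi\cdot\nabla_xa)\,d\mu+\int n\cdot\nabla_\xi a\,dM=0,\qquad a\in C_c^1(\RR\times\RR^{2N}).
\end{align}
\end{proposition}

\begin{proof}
\textit{Step 1: tangential symbols.} Let $X$ be a smooth compactly supported vector field tangent to $\partial\Omega$, with flow $\Phi_t$. Let $\varphi\in C_c^\infty(\RR^N)$. The family $Bu=\varphi\,(u\circ\Phi_h)$ is regular and has the symbol $\varphi e^{iX\cdot\xi}$. Both $B$ and $B^*$ are inward. Hence $\la BG,w\ra=\la G,B^*w\ra=0$, and Lemma \ref{flux_lem} gives $\Lambda(\chi\varphi e^{iX\cdot\xi})=0$.

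Take $X=\sum_jt_jX_j$ and differentiate in the parameters $t_j$ at $0$. We find that $\Lambda$ vanishes on $\chi\varphi\prod_j(X_j\cdot\xi)$ for any tangent fields $X_j$. By density, this has two consequences. First, $\Lambda(a)=0$ if $a$ is supported away from $\partial\Omega$. Second, $\Lambda(a)=0$ if $a$ is a polynomial in $\xi'$ with coefficients in $C_c^\infty(\RR\times\{|d|<r_0\})$.

\smallskip
\noindent\textit{Step 2: the normal momentum.} Decompose $\Op(a_b)=B_1+B_2^*$ by Lemma \ref{split_lem}. Since $B_1$ is inward, $\la G,\Op(a_b)w\ra=\la B_2G,w\ra$. For $|\xi|=1$ we have $a_b(x,\xi'+rn)=(r^2-\xi_n^2)\,b(x,\xi')\gamma(r)$. By \eqref{aplus}, the symbol of $B_2$ on the unit sphere is therefore
\[
\frac i{2\pi}\int\frac{a_b(x,\xi'+rn)}{r-\xi_n+i0}\,dr=\frac i{2\pi}\,b(x,\xi')\int(r+\xi_n)\gamma(r)\,dr=i\,b(x,\xi')\,\xi_n.
\]
By Lemma \ref{flux_lem}, the limit in \eqref{n_formula} exists and equals $-\Lambda(\chi\,b(x,\xi')\xi_n)$.

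Assume now that $\chi\geq0$ and $b\geq0$. Then $a_b=cp$ with $c\geq0$, and $c\in C_c^\infty$ because $\gamma$ vanishes near $0$. Thus $\Op(a_b)w=\Op(c)(G-hD_tw)$. The sharp G\aa rding inequality gives
\[
\Re\la G,\Op(a_b)w\ra\geq-Ch\|G\|_{-s}^2-Ch^{2/3}\|G\|_{-s}.
\]
By \eqref{apriori}, the limit in \eqref{n_formula} is non-negative.

It follows that the distribution $f\mapsto-\Lambda(f(t,x,\xi')\xi_n)$ is a non-negative measure $\mathfrak n$. By its definition it is supported in $\{\eta\cdot n=0,\ |\eta|\leq1\}$. By Step 1 it is supported over $\partial\Omega$.

\smallskip
\noindent\textit{Step 3: general symbols.} Let $a$ be a polynomial in $\xi$ with coefficients in $C_c^\infty(\RR\times\{|d|<r_0\})$. Using $\xi_n^2=1-|\xi'|^2$, we write it on the unit sphere as
\[
a=a_0(t,x,\xi')+a_1(t,x,\xi')\,\xi_n,
\]
where $a_0$ and $a_1$ are polynomials in $\xi'$. Steps 1 and 2 give $\Lambda(a)=-\int a_1\,d\mathfrak n$. On the support of $\mathfrak n$,
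\[
a_1(t,x,\eta)=\frac12\int_{-1}^1(n\cdot\nabla_\xi a)\Big(t,x,\eta+r\sqrt{1-|\eta|^2}\,n\Big)dr.
\]
Let $M$ be the image of $\mathfrak n\otimes\frac12dr$ under the map appearing in this formula. Then \eqref{transport} holds for such $a$. The general case follows from Step 1, a partition of unity and polynomial approximation in $C^1$.
\end{proof}

We deduce propagation of the support, in the spirit of \cite{BDL}. We shall use the following viability theorem \cite[Chapter 4, Section 2]{CLSW}.

\smallskip
\emph{Let $K$ be a closed subset of a Euclidean space. Let $F$ be a bounded upper semi-continuous map on $K$ with non-empty compact convex values. Assume that, whenever a closed ball with center $Z_*$ meets $K$ only at a point $Z_0$ of its boundary, some $V\in F(Z_0)$ satisfies $(Z_*-Z_0)\cdot V\leq0$. Then each point of $K$ is the origin of a Lipschitz curve $Z:[0,\infty)\to K$ with $Z'\in F(Z)$ a.e.}

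\begin{proposition}\label{ray_prop}
For every $(t_0,x_0,\xi_0)\in\supp\mu$ there is a ray $x:\RR\to\overline\Omega$ with $x(t_0)=x_0$ and with the following two properties. For a.e. $t$, we have $(t,x(t),\dot x(t))\in\supp\mu$. For $\mathfrak m$-a.e. $t$, the point $(t,x(t))$ lies in the projection of $\supp M$.
\end{proposition}

\begin{proof}
Let $K=\supp\mu\cup\supp M$, $V_1=(1,\xi,0)$ and $V_2=(0,0,n(x))$. For $Z=(t,x,\xi)\in K$, let $F(Z)$ be $\{V_1\}$ if $Z\notin\supp M$, $\{V_2\}$ if $Z\notin\supp\mu$, and the segment $[V_1,V_2]$ otherwise. This map is upper semi-continuous.

Let $Z_*$ and $Z_0$ be as in the viability theorem. Suppose that $(Z_*-Z_0)\cdot V$ has a constant strict sign for $V\in F(Z_0)$. Insert in \eqref{transport} the function $a(Z)=(\varrho^2-|Z-Z_*|^2)_+^2$, with $\varrho$ slightly larger than $|Z_0-Z_*|$. The set $K\cap\{a>0\}$ is a small neighborhood of $Z_0$ in $K$. On it, both integrands have that same strict sign, each on the support of its measure. This contradicts \eqref{transport}.

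Thus the viability theorem applies to $F$ and to $-F$. We obtain a curve $r\in\RR\mapsto Z(r)\in K$ through the given point, with
\[
t'=\theta,\qquad x'=\theta\xi,\qquad\xi'=(1-\theta)n(x),\qquad0\leq\theta(r)\leq1.
\]
Almost everywhere, $Z\in\supp\mu$ if $\theta>0$, and $Z\in\supp M$ if $\theta<1$.

The bounded function $\xi\cdot n(x)$ has derivative at least $1-C\theta$. Hence $t(r)\to\pm\infty$ as $r\to\pm\infty$. Consequently $x$ is a Lipschitz function of $t\in\RR$. For a.e. $t$, we have $\dot x=\xi$ and $Z\in\supp\mu$, so that $|\dot x|=1$. Finally, for $\varphi\in C_c^\infty(\RR)$,
\[
\int\dot x\,\dot\varphi\,dt=\int\xi\,\frac d{dr}\varphi(t(r))\,dr=-\int n(x)\,\varphi(t(r))\,(1-\theta)\,dr.
\]
So \eqref{ray} holds, $\mathfrak m$ being the image of $(1-\theta)\,dr$ under $r\mapsto t(r)$.
\end{proof}

\section{Exterior observability and proof of the controllability theorem}\label{obs_sec}

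\subsection{Observability in a spectral window}

\begin{proposition}\label{window_prop}
Let $\OO$ be thick along $\Gamma$ and let $L>L(\Gamma)$. There is $c>0$ such that, for small $h$, every solution \eqref{w_def} satisfies
\[
h^{2s-1}\int_0^L\|\Ns w\|^2_{H^{-s}(\OO)}\,dt\geq c.
\]
\end{proposition}

\begin{proof}
Assume that the left-hand side tends to $0$ along a sequence $h\to0$. Let $\mu$, $\mathfrak n$ and $M$ be the measures associated with a subsequence.

\smallskip
\noindent\textit{Step 1: the boundary layer along $\Gamma$ is empty.} We claim that, for every compact $K\subset\Gamma$ and every $R>0$,
\begin{align}\label{empty}
\int_0^L\int_{\dist(x,K)\leq Rh}|w|^2\,dxdt=o(h).
\end{align}
Let $(z_k)$ be a maximal $h$-separated subset of $K$. By thickness, $\OO\cap B(z_k,h/2)$ contains a ball $B_k=B(x_k,h')$, where $h'=c_Kh$. These balls are disjoint.

Apply Lemma \ref{compact_lem} to $U(y)=w(t,x_k+h'y)$, with the radius $(R+2)/c_K$. After rescaling, we get for every $\eta>0$
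\[
\int_{B(z_k,(R+1)h)}|w|^2\,dx\leq C\eta\int\Big\la\frac{x-z_k}h\Big\ra^{-N-3}e_h(w)\,dx+C_\eta h^{2s}\|\fl w\|^2_{H^{-s}(B_k)},
\]
with $C$ independent of $\eta$.

We sum over $k$. The points $z_k$ are $h$-separated on a compact hypersurface, so
\[
\sum_k\la(x-z_k)/h\ra^{-N-3}\leq C\la d(x)/h\ra^{-4}.
\]
For functions $g_k$ with disjoint supports, the Gagliardo formula gives $\|\sum g_k\|^2_{H^s}\leq C\sum\|g_k\|^2_{H^s}$. By duality,
\[
\sum_k\|\fl w\|^2_{H^{-s}(B_k)}\leq C\|\Ns w\|^2_{H^{-s}(\OO)}.
\]
In view of \eqref{apriori}, the left-hand side of \eqref{empty} is at most $C\eta h+o(h)$. Since $\eta$ is arbitrary, the claim follows.

\smallskip
\noindent\textit{Step 2: $\mathfrak n$ vanishes over $(0,L)\times\Gamma$.} In \eqref{n_formula}, take $\chi\in C_c^\infty(0,L)$, and take $b$ whose $x$-support meets $\partial\Omega$ only inside $\Gamma$. Let $K\subset\Gamma$ be a compact neighborhood, in $\partial\Omega$, of this intersection. For $R\geq4$, split $w=w_1+w_2$ with $w_1=w\mathbf 1_{\{d\leq Rh\}}$.

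The kernel of $\Op(a_b)$ is smooth and rapidly decreasing at scale $h$. Hence
\[
\|\Op(a_b)w_1\|_s\leq C\|w\|_{L^2(\{\dist(x,K)\leq Rh\})}+O(h^\infty).
\]
By \eqref{apriori} and \eqref{empty}, $w_1$ does not contribute to the limit in \eqref{n_formula}.

Let $\kappa$ be a fixed smooth function of $d/h$, equal to $1$ for $d\leq h$ and to $0$ for $d\geq2h$. Then $G=\kappa G$. If $x\in\supp\kappa$ and $d(x')>Rh$, then $|x-x'|\geq d(x')/2$. Schur's test thus gives
\[
\|\kappa\Op(a_b)w_2\|_1\leq CR^{-1}\|\la d/h\ra^{-2}w\|.
\]
By \eqref{apriori}, the contribution of $w_2$ is $O(R^{-1})$. Letting $R\to\infty$, we get $\int\chi b\,d\mathfrak n=0$.

\smallskip
\noindent\textit{Step 3: conclusion.} By Step 2, the projection of $\supp M$ does not meet $(0,L)\times\Gamma$. Since $\mu\neq0$, Proposition \ref{ray_prop} provides a ray of length $L$ which is not deflected on $\Gamma$. This contradicts $L>L(\Gamma)$.
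\end{proof}

\subsection{Proof of Theorem \ref{main_thm}}

We write $\|\cdot\|_\HH$ for the norm of $\HH^{s-1/2}=H^{s-1/2}(\Omega)$.

\smallskip
\noindent\textit{Step 1: return to the original time.} An interval of length $L$ for \eqref{w_def} corresponds to one of length $\tau_h=Lh^{2s-1}/(2s)$ for the group $e^{itA}$. This group preserves $\EE_h$, and on $\EE_h$ the quantity $\|v\|_\HH^2$ is comparable with $h^{1-2s}\|v\|^2$.

Let $v\in\EE_h$, and consider the mean value of $\|\Ns e^{itA}v\|^2_{H^{-s}(\OO)}$ over any interval of length $\tau_h$. By \eqref{apriori}, it is at most $C\|v\|^2_\HH$. Under the assumptions of Proposition \ref{window_prop}, it is at least $c\|v\|_\HH^2$.

For a function $\theta\in C_c^\infty(\RR)$ with $0\leq\theta\leq1$, put
\[
\GG(u,v):=\int\theta(t)\big(\Ns e^{itA}u,\Ns e^{itA}v\big)_{H^{-s}(\OO)}\,dt,\qquad\GG(v):=\GG(v,v).
\]
Since $\tau_h$ is bounded, $\GG(v)\leq C\|v\|_\HH^2$ on $\EE_h$, without any geometric assumption.

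In case (i) we have $\tau_h\to0$. In case (ii) we have $\tau_h=L$, and we take $L(\Gamma)<L<T$. In both cases we can therefore choose $\theta\in C_c^\infty(0,T)$ so that $\GG(v)\geq c\|v\|_\HH^2$ on $\EE_h$, for small $h$.

\smallskip
\noindent\textit{Step 2: summation over the windows.} Let $v$ be a finite sum of eigenfunctions. For $k\geq0$, let $v_k$ be its spectral component in $[k^{5/4},(k+1)^{5/4})$, and set $v_k=0$ for $k<0$.

Fix an integer $q\geq1$ and put $V_k=v_k+\dots+v_{k+q-1}$. If $h^{-2s}=k^{5/4}$, the spectrum of $V_k$ has relative width $O(q/k)=O(qh^{4/5})$. Hence $V_k\in\EE_h$ for $k\geq k(q)$. Taking $q=1$, and treating finitely many $k$ separately, we get $\GG(v_k)\leq C\|v_k\|^2_\HH$ for all $k$.

If $|k-l|\geq2$, the spectra of $v_k$ and $v_l$ are at distance at least $c\max(k,l)^{1/4}$. We expand in eigenfunctions and use the rapid decay of $\widehat\theta$, the bound $\|\Ns\phi_j\|_{H^{-s}(\OO)}\leq C\lambda_j^{1/2}$ and \eqref{weyl}. This gives
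\[
\sum_{|k-l|\geq2}|\GG(v_k,v_l)|\leq C\|v\|^2_{\HH^{-1}}.
\]
Consequently $\GG(v)\leq C\|v\|^2_\HH$. Taking $\theta=1$ on $[0,T]$ proves the upper bound in \eqref{obs}.

For the lower bound, take the function $\theta$ chosen at the end of Step 1. We have
\[
\Big|\GG(v)-\frac1q\sum_k\GG(V_k)\Big|=\Big|\sum_{k,l}\min\Big(1,\frac{|k-l|}q\Big)\GG(v_k,v_l)\Big|\leq\frac Cq\|v\|_\HH^2+C\|v\|^2_{\HH^{-1}}.
\]
Moreover, $\sum_k\|V_k\|_\HH^2=q\|v\|_\HH^2$, and $\GG(V_k)\geq c\|V_k\|_\HH^2$ for $k\geq k(q)$, with $c$ independent of $q$. Choosing $q$ large, we obtain
\begin{align}\label{weak_obs}
\|v\|_\HH^2\leq C\int_0^T\|\Ns e^{itA}v\|^2_{H^{-s}(\OO)}\,dt+C\|v\|^2_{\HH^{-1}}.
\end{align}

\smallskip
\noindent\textit{Step 3: removal of the last term.} Suppose that the lower bound in \eqref{obs} fails. Then there is a sequence $v^j$ with $\|v^j\|_\HH=1$ whose observation tends to $0$. We may assume that it converges to some $v$, weakly in $\HH^{s-1/2}\subset L^2(\Omega)$ and strongly in $\HH^{-1}$. By \eqref{weak_obs}, $v\neq0$.

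On a ball compactly contained in $\OO$, the operator \eqref{kernel} is bounded on $L^2(\Omega)$. It therefore annihilates $e^{itA}v$ for $0<t<T$. Lemma \ref{riesz_lem}, with the origin at the center of the ball, gives $v=0$. This contradiction proves \eqref{obs}, and with it (i) and (ii).

\smallskip
\noindent\textit{Step 4: the converse for $s=1/2$.} We parametrize a part of the given ray as $x(t)$, $-\varepsilon\leq t\leq T+\varepsilon$, in such a way that $x(t)=x(0)+t\xi_0\in\Omega$ for $|t|\leq\varepsilon$. For $\beta\in C_c^\infty(\RR^N)$ with $\|\beta\|=1$, set
\[
w^0(t,x)=h^{-N/8}\,\beta\Big(\frac{x-x(t)}{h^{1/4}}\Big)e^{ix\cdot\xi_0/h},\qquad|t|\leq\varepsilon.
\]
Since $p(\xi_0+\zeta)=\xi_0\cdot\zeta+O(|\zeta|^2)$, we have $\|Pw^0\|=O(h^{3/4})$ and $\|(hD_t+P)w^0\|=O(h^{3/2})$.

By the first bound, the normalized projection $w_0$ of $w^0(0)$ on $\EE_h$ differs from $w^0(0)$ by $O(h^{1/12})$. By the second, the corresponding solution \eqref{w_def} satisfies $\|w-w^0\|\to0$ for $|t|\leq\varepsilon$. Thus, for $|t|<\varepsilon$, its measure $\mu$ is carried by $\{x=x(t)\}$.

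Any ray which agrees with $x(t)$ for $|t|<\varepsilon$ agrees with it up to time $T+\varepsilon$. Indeed, rays are straight inside $\Omega$. At a transversal contact the velocity jumps by a multiple of the normal, keeps unit length and cannot point outwards, so the reflection is specular. By Proposition \ref{ray_prop}, $\mu$ is carried by $\{x=x(t)\}$ for all $t\in(-\varepsilon,T+\varepsilon)$.

Choose $\varphi\in C_c^\infty(\RR^N)$ equal to $1$ near $\overline\OO\cap\overline\Omega$ and to $0$ near the ray. Choose $\chi\in C_c^\infty(-\varepsilon,T+\varepsilon)$ equal to $1$ on $[0,T]$. Proposition \ref{hidden_prop} applies to $\chi\varphi w$, with
\[
r=(D_t\chi)\varphi w+h^{-1}\chi[P,\varphi]w.
\]
We claim that $E(\chi\varphi w)\to0$. The time derivative contributes $O(h^{1/3})$. In the other two terms, split $w$ by means of the cut-off $\psi(hD)$ from the proof of Lemma \ref{flux_lem}. The part $(1-\psi(hD))w$ contributes $o(1)$, by Lemma \ref{comm_lem}, \eqref{offshell} and \eqref{apriori}. The part $\psi(hD)w$ contributes $o(1)$ by \eqref{calculus}, because $\mu$ vanishes near $\supp(\chi\varphi)$. This proves the claim, and Propositions \ref{hidden_prop} and \ref{layer_prop} give
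\[
\int_0^T\|\Ns(\varphi w)\|^2_{H^{-1/2}(\OO)}\,dt\longrightarrow0.
\]

Finally, by \eqref{kernel}, the operator $u\mapsto\Ns((1-\varphi)u)$ is Hilbert--Schmidt from $L^2(\Omega)$ to $L^2(\OO)$. Since $w(t)\rightharpoonup0$ for each $t$, the observation of $(1-\varphi)w$ also tends to $0$. For $s=1/2$, the function $w(T-t)$ equals $e^{itA}w(T)$ up to a factor of modulus one. Hence the lower bound in \eqref{obs} fails. \qed

\section{Control from an arbitrary exterior set}\label{far_sec}

In this section $\Omega$ is any bounded open set and $s\in(0,1)$.

\begin{proof}[Proof of Theorem \ref{far_thm}]
(i) Suppose that all the data in question can be driven to zero. By duality,
\begin{align}\label{loss}
\|A^{-k/2}v\|^2\leq C\int_0^T\|\Ns e^{itA}v\|^2_{L^2(\OO)}\,dt.
\end{align}
Fix $\epsilon>0$ with $1+N\epsilon<N/(2s)$. Place $\overline\Omega$ inside an open cube, and let $S_\lambda$ be the projection on the Fourier modes of that cube with index at most $\lambda^\epsilon$. For $x\in\OO$, the kernel in \eqref{kernel} is smooth in $y$ near $\overline\Omega$, and all its $y$-derivatives are square integrable. Hence, for every $m$,
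\[
\|\Ns u\|_{L^2(\OO)}\leq C\|S_\lambda u\|+C_m\lambda^{-m}\|u\|,\qquad u\in L^2(\Omega).
\]

Let $J=\lceil e^2T\lambda\rceil$. The equations $S_\lambda A^jv=0$, $0\leq j<J$, amount to $O(\lambda^{1+N\epsilon})$ linear conditions. By \eqref{weyl}, for large $\lambda$ they have a solution $v\in\operatorname{span}\{\phi_j:\lambda_j\leq\lambda\}$ with $\|v\|=1$. Taylor's formula gives
\[
\|S_\lambda e^{itA}v\|\leq\frac{(T\lambda)^J}{J!}\leq e^{-J},\qquad0\leq t\leq T.
\]
So the right-hand side of \eqref{loss} is $O(\lambda^{-m})$ for every $m$, while the left-hand side is at least $\lambda^{-k}$. This is a contradiction.

\smallskip
(ii) After a translation and a dilation, we may assume that $B(0,2)\subset\OO$. Let $\|v\|=1$, so that $\|v\|_{H^s}\leq C\lambda^{1/2}$. Define $V(z)=|y|^\alpha v(y)$, where $z=y/|y|^2$. This function is supported in $\{|z|\leq1/2\}$ and satisfies $\|V\|\leq C$ and $\|V\|_{H^s}\leq C\lambda^{1/2}$.

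Let $Y$ be the orthogonal projection of $V$, in $L^2((-1,1)^N)$, on the polynomials of degree at most $\ell$. Jackson's inequality \cite{CQ} states that
\[
\|V-Y\|_{L^2((-1,1)^N)}\leq C\ell^{-s}\|V\|_{H^s}.
\]
Taking $\ell=\lceil C_0\lambda^{1/(2s)}\rceil$ with $C_0$ large, we obtain $\|v-|y|^{-\alpha}Y(y/|y|^2)\|_{L^2(\Omega)}\leq1/2$.

Let $Y_k$ be the homogeneous parts of $Y$, and put $f(x)=\int\overline{v(y)}\,|x-y|^{-\alpha}dy$. By Lemma \ref{riesz_lem},
\[
\frac12\leq\Big|\int\overline{v(y)}\,|y|^{-\alpha}Y\Big(\frac y{|y|^2}\Big)dy\Big|=\Big|\sum_{k\leq\ell}\widetilde Y_k(\partial)f(0)\Big|.
\]
The coefficients of a polynomial of degree at most $\ell$ are bounded by $C^\ell$ times its $L^2$ norm on a fixed cube, as one sees from the Legendre expansion. We apply this to $Y$, and then to $\widetilde Y_k$ using \eqref{moments}. It shows that the coefficients of $\widetilde Y_k$ are bounded by $C^\ell/k!$.

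The function $f$ is holomorphic and uniformly bounded in a fixed complex polydisc centered at $0$. If $\mathbb D$ is the polydisc of half the radius, Cauchy's inequalities now give
\[
1\leq C^\ell\sup_{\mathbb D}|f|.
\]
By the two-constants theorem, applied in each variable, $\sup_{\mathbb D}|f|\leq C\|f\|_{L^\infty(B(0,1/2))}^{\theta_1}$ for some $\theta_1>0$. Each derivative of $f$ is uniformly bounded on $B(0,1)$. Interpolation thus gives $\|f\|_{L^\infty(B(0,1/2))}\leq C\|f\|^{\theta_2}_{H^{-s}(B(0,1))}$ for some $\theta_2>0$. Altogether, $\|f\|_{H^{-s}(B(0,1))}\geq C^{-\ell}$. In view of \eqref{kernel}, this is \eqref{spectral}.

\smallskip
(iii) We may assume that $\OO$ is a ball at positive distance from $\Omega$. Then $\Ns$ is bounded from $L^2(\Omega)$ to $H^{-s}(\OO)$.

We use the Lebeau--Robbiano method \cite{LR} in the following abstract form \cite{Mi}. Let $A\geq0$ be self-adjoint, let $\Ns$ be bounded and let $0<\vartheta<1$. Suppose that, for every $\lambda$, we have $\|v\|\leq Ce^{C\lambda^\vartheta}\|\Ns v\|$ on the range of $\mathbf 1_{[0,\lambda]}(A)$. Then
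\[
\|e^{-TA}v\|^2\leq Ce^{CT^{-\vartheta/(1-\vartheta)}}\int_0^T\|\Ns e^{-tA}v\|^2\,dt\qquad\text{for all }v\text{ and all }T>0.
\]
By (ii), this applies with $\vartheta=1/(2s)<1$. The resulting inequality is dual to the null controllability of $u_t+Au=-\Ns^*g$ with the stated cost.
\end{proof}

\section{Conclusions and open problems}\label{open_sec}

For the Schr\"odinger equation in dimension $N\geq2$, non-locality does not allow exact control from a distance. Once the control set accumulates on the boundary at every scale, geometric control suffices, as it does for local equations. For the heat equation with $s>1/2$, any exterior open set is enough. The following questions are not settled here.

\begin{itemize}
\item \textit{Trapped rays.} For $s>1/2$ we do not claim that $L(\Gamma)<\infty$ is necessary. By analogy with the case $s=1$, we expect that sufficiently unstable trapped rays can be allowed.
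\item \textit{Rough boundaries.} Theorem \ref{main_thm} assumes a smooth boundary. The proof of regularity in Lemma \ref{split_lem} uses that the normal is Lipschitz, and we do not know whether \eqref{obs} holds in Lipschitz domains.
\item \textit{States reachable from a distance.} When $\dist(\OO,\Omega)>0$ and $N\geq2$, Theorem \ref{far_thm}(i) shows that the reachable space of \eqref{schr} contains none of the spaces $\HH^\sigma$. It would be interesting to describe it.
\end{itemize}

\end{document}
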